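\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lip}[1]{{\mathrm{lip}}({#1})}
\newcommand{\D}{{\rm D}}
\newcommand{\s}{{\rm S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MCP}{{\sf MCP}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\R}{\mathbb R}

\title{Independence on $p$ of weak upper gradients and the Poincar\'e exponent of $\MCP$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

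\begin{document}
\maketitle

\begin{center}
\begin{minipage}{130mm}{\small
\textbf{Abstract}: We consider spaces with Ohta's measure contraction property $\MCP(K,N)$, with no assumption on branching. Their minimal $p$-weak upper gradients agree whenever they are defined. Our main result is that, for this class as a whole, the strong form of independence on $p$, the Sobolev-to-Lipschitz property and the $(1,1)$-Poincar\'e inequality are equivalent. Moreover, the optimal Poincar\'e exponent is either equal to $1$ in all dimensions or grows linearly with $N$.
}
\\
\\
\textbf{Keywords}: Weak gradient, Poincar\'e inequality, measure contraction property, singular measures.\\
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}
Several equivalent constructions of the Sobolev space $W^{1,p}(X)$ over a metric measure space $(X,\sfd,\m)$ are available, see \cite{Cheeger,AGS}. Each of them attaches to a Sobolev function $f$ its minimal $p$-weak upper gradient $|\D f|_p$.

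The exponent can affect this object in two ways. First, for $p<q$ the inequality
\begin{equation}\label{eq:1i}
|\D f|_p\le|\D f|_q,\qquad\m\text{-a.e.},
\end{equation}
may be strict \cite{DS}. Second, there may exist
\begin{equation}\label{eq:2i}
\text{$f\in W^{1,p}(X)\setminus W^{1,q}(X)$ with both $f$ and $|\D f|_p$ in $L^q(X)$.}
\end{equation}
Following \cite{GN}, we speak of \emph{weak} independence on $p$ if the first phenomenon is absent, and of \emph{strong} independence if both are. Strong independence holds on doubling spaces with a $(1,1)$-Poincar\'e inequality, by Cheeger's theory \cite{Cheeger} (see \cite[Theorem 3.3]{GN}). Gigli and Han \cite{GH} proved it on $\RCD(K,\infty)$ spaces, and Gigli and Nobili \cite{GN} under a bounded interpolation property, which covers non-branching $\MCP(K,N)$ spaces.

The condition $\MCP(K,N)$ of Ohta \cite{Ohta} is a very weak form of lower Ricci bound, and it allows geodesics to branch heavily \cite{KR}. In absence of branching it implies the $(1,1)$-Poincar\'e inequality \cite{vR}, and so does ${\sf CD}(K,N)$ in any case \cite{Rajala}. For general $\MCP(K,N)$ spaces Eriksson-Bique \cite{EB}, answering a question of Rajala, obtained a $(1,p)$-Poincar\'e inequality for $p>N+1$. He asked whether one can take $p=1$.

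Let $p(N)$ be the infimum of those $p\ge1$ for which every $\MCP(0,N)$ space supports a local $(1,p)$-Poincar\'e inequality, so that $p(N)\le N+1$. We show that weak independence holds on all $\MCP(K,N)$ spaces, and that exactly one of the following is true (Theorem \ref{thm:main}).
\begin{itemize}
\item[(A)] Every $\MCP(K,N)$ space supports a local $(1,1)$-Poincar\'e inequality, with constants depending only on $K$ and $N$, and \eqref{eq:2i} never occurs.
\item[(B)] There is $c>0$ such that for every large $N$ some $\MCP(0,N)$ space contains a discontinuous function with bounded $p$-weak upper gradient for all $p<cN$. In particular $cN\le p(N)\le N+1$.
\end{itemize}
Hence any bound $p(N)=o(N)$ improves itself to the $(1,1)$-Poincar\'e inequality. So does the Sobolev-to-Lipschitz property for a single exponent, say $p=2$, if it holds in all dimensions. The same conclusion would follow from removing the non-branching assumption in the theorem of Cavalletti--Mondino and Kell \cite{CM,Kell} that two $\MCP$ measures on one metric space are mutually absolutely continuous.

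\emph{We do not determine which of} (A) \emph{and} (B) \emph{holds, so Eriksson-Bique's question remains open.} We do obtain the $(1,1)$-Poincar\'e inequality for spaces whose metric dimension is uniformly larger than $N-1$ (Corollary \ref{cor:dim}).

\bigskip

The proof has two parts. If the Poincar\'e inequality fails, we blow up around a ball which is extremal for an isoperimetric ratio. In the limit the reference measure splits into two mutually singular measures, each of which has full support and satisfies $\MCP(0,N)$. Extremality forces their overlap at scale $\rho$ to be $O(\rho)$. We then take tensor powers, which raise the overlap to a power but only multiply the dimension, and we add the two resulting measures.

The covering argument in the first part is the classical one behind the boxing inequality, cf.\ \cite{KKST}. The second part rests on the multiplicativity of the Hellinger affinity, as in Kakutani's theorem \cite{Kakutani}. Mutually singular measures supporting Poincar\'e inequalities on one metric space were constructed by Schioppa \cite{Schioppa1}.

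\section{Preliminaries}

\subsection{Sobolev classes}
Throughout, $(X,\sfd)$ is complete, separable and geodesic, and $\m$ is a Borel measure which is positive and finite on balls. Balls are open, $\lambda B$ is the ball concentric with $B$ with $\lambda$ times its radius, and $\e_t(\gamma):=\gamma_t$. For Lipschitz $f$ we put $\lip f(x):=\limsup_{y\to x}|f(y)-f(x)|/\sfd(x,y)$.

\begin{definition}[Sobolev classes]
Let $p,p'\in(1,\infty)$ be conjugate exponents. A probability measure $\pi$ on $C([0,1],X)$ is a $p'$-test plan if $(\e_t)_\sharp\pi\le C\m$ for some $C$ and all $t$, and $\iint_0^1|\dot\gamma_t|^{p'}\,\d t\,\d\pi<\infty$. A Borel function $f$ belongs to $\s^p(X)$ if there is $G\in L^p(X)$, $G\ge0$, with
\begin{equation}\label{eq:wug}
\int|f(\gamma_1)-f(\gamma_0)|\,\d\pi\le\iint_0^1G(\gamma_t)|\dot\gamma_t|\,\d t\,\d\pi
\end{equation}
for all $p'$-test plans. The $\m$-a.e.\ smallest such $G$ is $|\D f|_p$, and $W^{1,p}(X):=\s^p\cap L^p(X)$.
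\end{definition}
Minimal weak upper gradients are subadditive, local and lower semicontinuous. They satisfy \eqref{eq:1i}, and $|\D f|_p\le\lip f$ for Lipschitz $f$; see \cite{AGS}. Locality extends the definition to the local classes $\s^p_{\rm loc}(X)$. If $X$ has finite Hausdorff dimension, Lipschitz functions with bounded support are dense in norm in $W^{1,p}(X)$ (\cite{EBS}; see \cite{ACM} for doubling spaces).

We say that $X$ has the \emph{$p$-Sobolev-to-Lipschitz property} if each bounded $f\in W^{1,p}(X)$ with $|\D f|_p\le1$ has a $1$-Lipschitz representative. It supports a \emph{local $(1,p)$-Poincar\'e inequality} if there are $C,\lambda,r_0>0$ such that
\[
\inf_{a\in\R}\frac1{\m(B)}\int_B|f-a|\,\d\m\le Cr\Big(\frac1{\m(\lambda B)}\int_{\lambda B}\lip f^p\,\d\m\Big)^{1/p}
\]
for all Lipschitz $f$ and all balls $B$ of radius $r\le r_0$.

\subsection{The measure contraction property}
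Let $N\in(1,\infty)$. The condition $\MCP(K,N)$ becomes weaker as $K$ decreases or $N$ increases, so we may assume $K\le0$. We only use the following consequence of Ohta's definition \cite{Ohta}. For each $x\in X$ and each Borel set $A\subset B_R(x)$ there is a measure $\Pi$ on constant speed geodesics $\gamma:[0,1]\to X$ issuing from $x$ such that
\begin{equation}\label{eq:mcp}
(\e_1)_\sharp\Pi=\m|_A,\qquad(\e_t)_\sharp\Pi\le{\sf c}(R)\,t^{-N}\m\quad\forall t\in(0,1].
\end{equation}
Here ${\sf c}(R)=(\sinh(aR)/(aR))^{N-1}$ with $a=\sqrt{-K/(N-1)}$. Thus ${\sf c}(R)\to1$ as $R\downarrow0$, and ${\sf c}\equiv1$ if $K=0$. It follows that
\begin{equation}\label{eq:bg}
\m(B_R(x))\le{\sf c}(R)(R/r)^N\m(B_r(x)),\qquad0<r\le R.
\end{equation}
In particular $X$ is proper, is uniformly locally doubling, and has Hausdorff dimension at most $N$.

For $K=0$, letting $R\to\infty$ and using the Arzel\`a--Ascoli theorem, one sees that $\MCP(0,N)$ is equivalent to the existence, for every $x$, of a measure $\Pi_x$ on geodesics issuing from $x$ with
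\begin{equation}\label{eq:global}
(\e_1)_\sharp\Pi_x=\m,\qquad(\e_t)_\sharp\Pi_x\le t^{-N}\m\quad\forall t\in(0,1].
\end{equation}
This form shows at once two stability properties.
\begin{itemize}
\item The sum of two $\MCP(0,N)$ measures on the same metric space is $\MCP(0,N)$: add the plans.
\item The $\ell^2$-product of an $\MCP(0,N)$ and an $\MCP(0,N')$ space is $\MCP(0,N+N')$: take the product of the plans (cf.\ \cite{Ohta2}).
\end{itemize}
By \cite{EB}, \eqref{eq:bg} and Morrey's embedding \cite[Theorem 5.1]{HK}, on an $\MCP(0,N)$ space
\begin{equation}\label{eq:morrey}
\text{every $f\in W^{1,q}(X)$ with $q>N+1$ has a continuous representative.}
\end{equation}

A set is $\rho$-separated if its points have mutual distance at least $\rho$.
\begin{definition}[Singular pairs]
A \emph{singular pair of dimension $N$ and order $\kappa>0$} consists of two measures $\m_0,\m_1$ on a geodesic space $Y$, both of full support and both satisfying $\MCP(0,N)$, with the following property. There are a ball $U\subset Y$ and a constant $C$ such that
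\begin{equation}\label{eq:pair}
\sum_i\min\big\{\m_0(B_\rho(y_i)),\m_1(B_\rho(y_i))\big\}\le C\rho^\kappa
\end{equation}
for all small $\rho$ and all $\rho$-separated sets $\{y_i\}\subset U$.
\end{definition}

\section{Proof of the main result}
We start from weak independence. For $p>N+1$ the identity \eqref{eq:lip} below follows from \cite{Cheeger,EB}. Schioppa \cite{Schioppa2} proved the analogous statement on blow-ups of differentiability spaces.

\begin{proposition}\label{prop:weak}
Let $X$ be an $\MCP(K,N)$ space and $1<p<q<\infty$. Then
\begin{equation}\label{eq:lip}
|\D f|_p=\lip f\quad\m\text{-a.e.}\qquad\text{for every Lipschitz }f,
\end{equation}
and $|\D f|_p=|\D f|_q$ $\m$-a.e.\ for every $f\in W^{1,q}(X)$.
\end{proposition}
\begin{proof}
Let $f$ be $L$-Lipschitz, without loss of generality with bounded support, and let $x$ be a Lebesgue point of $G:=|\D f|_p$. Fix $\eps\in(0,1)$. For $y$ near $x$ put $r:=\sfd(x,y)$ and $A:=B_{\eps r}(y)$. Normalize the plan in \eqref{eq:mcp} and restrict its curves to $[\eps,1]$. This gives a test plan, so by \eqref{eq:wug}
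\[
\frac{|f(y)-f(x)|}r\le3\eps L+(1+\eps)\Big(G(x)+\frac{{\sf c}(2r)\eps^{-N}}{\m(A)}\int_{B_{2r}(x)}|G-G(x)|\,\d\m\Big).
\]
By \eqref{eq:bg} the ratio $\m(B_{2r}(x))/\m(A)$ stays bounded as $y\to x$, so the integral term tends to $0$. Letting $\eps\downarrow0$ we get $\lip f(x)\le G(x)$, and \eqref{eq:lip} follows.

If $f\in W^{1,q}(X)$, take Lipschitz functions $f_n\to f$ in $W^{1,q}(X)$. We have $|\D f_n|_p=|\D f_n|_q$ and $|\D(f_n-f)|_p\le|\D(f_n-f)|_q\to0$ in $L^q(X)$, which gives the second claim.
\end{proof}

We now turn to the Poincar\'e inequality. In the next two propositions $C$ and $c$ denote positive constants depending only on $N$. Given a Borel set $E$, a number $\eta>0$ and a ball $\Omega$, we define
\[
S:=\{y:\ B_\eta(y)\text{ meets both $E$ and $X\setminus E$}\},\qquad\nu:=\eta^{-1}\m|_{S\cap\Omega}.
\]
The measure $\nu$ stands in for the perimeter of $E$. For a ball $B=B_r(x)$ we set
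\begin{gather*}
w_B(y):=\Big(1+\frac{\sfd(x,y)}r\Big)^{-N-1},\qquad I(B):=\frac r{\m(B)}\int w_B\,\d\nu,\\
{\sf o}(B):=\min\{\m(B\cap E),\m(B\setminus E)\}.
\end{gather*}
We call $B$ \emph{balanced} if ${\sf o}(B)\ge\delta\,\m(B)$, where $\delta:=5^{-N}/4$.

\begin{proposition}\label{prop:box}
Let $X$ be an $\MCP(K,N)$ space and $B=B_s(z)$, with ${\sf c}(20s)\le2$.
\begin{itemize}
\item[(a)] If $r\le4s$ and $\{x_i\}\subset B$ is $(r/2)$-separated, then $\sum_iw_{B_r(x_i)}\le Cw_B$.
\item[(b)] Let $s\ge\eta$ and $\iota>0$. Assume that $I(B')\ge\iota$ for each balanced ball $B'$ with centre in $B$ and radius in $[\eta,4s]$. Then
\[
{\sf o}(B)\le\frac{Cs}\iota\int w_B\,\d\nu+\m(S\cap B).
\]
\end{itemize}
\end{proposition}
\begin{proof}
(a) By \eqref{eq:bg}, a ball of radius $R\in[r/4,4s]$ contains at most $C(R/r)^N$ of the $x_i$. If $\sfd(y,z)\le2s$, splitting into dyadic annuli around $y$ bounds the sum at $y$ by $C\sum_{l\ge0}2^{lN}2^{-l(N+1)}\le C$, while $w_B(y)\ge3^{-N-1}$. If $d:=\sfd(y,z)>2s$, then $\sfd(x_i,y)\ge d/2$ and the sum is at most
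\[
C(s/r)^N(r/d)^{N+1}\le C(s/d)^{N+1}\le Cw_B(y).
\]

(b) By symmetry we may assume $\m(B\cap E)\le\m(B\setminus E)$. Let $x\in(B\cap E)\setminus S$, so that $B_\eta(x)\subset E$. For $r\in[2s,4s]$ we have $B\subset B_r(x)\subset5B$, hence by \eqref{eq:bg} the set $X\setminus E$ fills a proportion at least $\delta$ of $B_r(x)$. Let $r_x\le4s$ be the smallest radius of the form $2^j\eta$, $j\ge0$, for which $X\setminus E$ fills such a proportion of $B_{r_x}(x)$. Then $j\ge1$ and $E$ fills at least half of $B_{r_x/2}(x)$. So $E$ fills a proportion at least $2^{-N-2}\ge\delta$ of $B_{r_x}(x)$, and this ball is balanced.

By the $5r$-covering lemma we can select among these balls disjoint ones $B_i$, of radii $r_i$, such that the $5B_i$ cover $(B\cap E)\setminus S$. Therefore
\[
\m((B\cap E)\setminus S)\le C\sum_i\m(B_i)\le\frac C\iota\int\sum_ir_iw_{B_i}\,\d\nu.
\]
Applying (a) to each dyadic range of radii gives $\sum_ir_iw_{B_i}\le Csw_B$.
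\end{proof}

\begin{proposition}\label{prop:limit}
Let $\mathcal X$ be a family of $\MCP(K,N)$ spaces which do not support a local $(1,1)$-Poincar\'e inequality with common constants. Then there is a pointed measured Gromov--Hausdorff limit $(Y,\sfd,\m)$ of members of $\mathcal X$, with distances magnified by factors tending to $\infty$ and measures renormalized, such that $\m=\m_0+\m_1$ for a singular pair $(\m_0,\m_1)$ of dimension $N$ and order $1$.
\end{proposition}
\begin{proof}
For each $n\in\mathbb N$ there are $X_n\in\mathcal X$, a ball $B=B_s(z)\subset X_n$ with $s\le n^{-2}$ and a Lipschitz function $f$ such that, with $\Omega:=nB$,
\begin{equation}\label{eq:fail}
\inf_{a\in\R}\int_B|f-a|\,\d\m>ns\int_\Omega\lip f\,\d\m.
\end{equation}
We take $n$ large. All the radii used below are $O(1/n)$, so the corresponding constants ${\sf c}$ are at most $2$ and tend to $1$.

\medskip\noindent\emph{Step 1: a set with small boundary.}
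Denote by ${\sf o}_t$ and $\nu_t$ the objects associated with $E_t:=\{f>t\}$. The infimum in \eqref{eq:fail} is attained at a median, so it equals $\int_\R{\sf o}_t(B)\,\d t$. By Fubini's theorem,
\[
\int_\R\nu_t(\Omega)\,\d t\le\frac1\eta\int_\Omega\Big(\sup_{B_\eta(y)}f-\inf_{B_\eta(y)}f\Big)\,\d\m(y),
\]
and the upper limit of the right-hand side as $\eta\downarrow0$ is at most $2\int_\Omega\lip f\,\d\m$. Hence we can fix $\eta\le s$ and $E=E_t$ so that
\[
{\sf o}(B)>\frac{ns}3\,\nu(\Omega).
\]
Since $w_B\le1$ and $\m(S\cap B)\le s\,\nu(\Omega)$, Proposition \ref{prop:box}(b) yields a balanced ball with centre in $B$, radius in $[\eta,4s]$ and $I\le C/n$.

\medskip\noindent\emph{Step 2: an extremal ball.}
Starting from this ball, repeat the following operation as long as possible. If the current ball $B'$ has radius $r'$, replace it by a balanced ball $B''$ with centre in $2B'$, radius in $[\eta,r'/2]$ and $I(B'')\le I(B')$. The process stops at a balanced ball $B^*=B_r(x)$ with
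\[
r\le4s,\qquad\sfd(x,z)\le17s,\qquad\iota:=I(B^*)\le C/n,
\]
and
\begin{equation}\label{eq:extremal}
I(B')>\iota\quad\text{for all balanced $B'$ with centre in $2B^*$ and radius in $[\eta,r/2]$.}
\end{equation}
Rescale distance and measure so that $r=1$ and $\m(B^*)=1$; the ratio $I$ is unchanged. Now $B_R(x)\subset\Omega$ for $R\le(n-17)/4$, and for these $R$
\begin{equation}\label{eq:small}
\eta^{-1}\m(S\cap B_R(x))=\nu(B_R(x))\le(1+R)^{N+1}\iota.
\end{equation}
The ball $B^*$ is connected and meets both $E$ and its complement, so it contains a point $y$ in the closure of both. Then $B_\eta(y)\subset S\cap2B^*$, and \eqref{eq:bg} gives $\iota\ge c\,\eta^{N-1}$. Thus $\iota>0$, and the rescaled $\eta$ tends to $0$ as $n\to\infty$.

Let $\rho\in[\eta,1/8]$ and let $\{y_i\}\subset B^*$ be $(\rho/2)$-separated. By \eqref{eq:extremal}, Proposition \ref{prop:box}(b) applies to every $B_\rho(y_i)$ with the constant $\iota$. These balls have bounded overlap. Summing, and using Proposition \ref{prop:box}(a), the identity $\int w_{B^*}\,\d\nu=\iota$ and \eqref{eq:small}, we obtain
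\begin{equation}\label{eq:overlap}
\sum_i{\sf o}(B_\rho(y_i))\le\frac{C\rho}\iota\int w_{B^*}\,\d\nu+C\,\m(S\cap2B^*)\le C\rho.
\end{equation}
Notice that the small quantity $\iota$ has cancelled.

\medskip\noindent\emph{Step 3: passage to the limit.}
We restore the index $n$, and write $\m_0^n$ and $\m_1^n$ for the restrictions of the rescaled measure to $E_n$ and to its complement. By \eqref{eq:bg} and Gromov's compactness theorem we may pass to a subsequence and embed all the rescaled spaces in one proper space, so that $(X_n,x_n)$ converges to a proper geodesic space $(Y,o)$. We may also assume that $\m_j^n\to\m_j$ against compactly supported continuous functions, for $j=0,1$. Since $B^*$ is balanced, both limits give mass at least $\delta$ to the closure of $U:=B_1(o)$. By lower semicontinuity of the mass of open balls, \eqref{eq:overlap} gives \eqref{eq:pair} with $\kappa=1$.

It remains to prove \eqref{eq:global} for $\m_0$; the argument for $\m_1$ is the same. Fix $y\in Y$ and $y_n\in X_n$ with $y_n\to y$. Let $\Pi_n$ be the plan in \eqref{eq:mcp} for the point $y_n$ and the set $B_{n/8}(y_n)$. It satisfies $(\e_t)_\sharp\Pi_n\le{\sf c}_nt^{-N}(\m^n_0+\m^n_1)$ with ${\sf c}_n\to1$. Let $\Pi_n^0$ be its restriction to $\{\gamma_1\in E_n\}$.

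Fix $t\in(0,1)$ and $R>0$, and let $\Gamma_n$ be the set of geodesics from $y_n$ of length at most $R$ with $\gamma_1\in E_n$ and $\gamma_t\notin E_n$. For $\gamma\in\Gamma_n$ there is $\tau\in[t,1]$ such that $\gamma_\tau$ lies in the closure of both $E_n$ and its complement. Hence $\gamma_\sigma\in S_n$ whenever $|\sigma-\tau|<\eta_n/R$. For large $n$ the set of such $\sigma\in[t,1]$ has length at least $\eta_n/R$. With $R':=R+\sfd(o,y)+1$ we deduce from \eqref{eq:small} that
\[
\Pi_n(\Gamma_n)\le\frac R{\eta_n}\int_t^1(\e_\sigma)_\sharp\Pi_n\big(S_n\cap B_{R'}(x_n)\big)\,\d\sigma\le2Rt^{-N}(1+R')^{N+1}\iota_n\to0.
\]
Now let $\varphi\ge0$ be continuous with compact support. Geodesics from $y_n$ with $\varphi(\gamma_t)\neq0$ have bounded length, so
\[
\int\varphi(\gamma_t)\,\d\Pi_n^0\le{\sf c}_nt^{-N}\int\varphi\,\d\m_0^n+o(1).
\]
Also $\int\varphi(\gamma_1)\,\d\Pi_n^0=\int\varphi\,\d\m_0^n$ for large $n$. Geodesics from $y_n$ of length at most $R$ lie in a fixed compact set of curves and have uniformly bounded $\Pi_n^0$-mass. A subsequence of $\Pi_n^0$ therefore converges locally weakly to a measure on geodesics of $Y$ issuing from $y$, and this measure satisfies \eqref{eq:global} for $\m_0$.

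Finally, \eqref{eq:global} gives $\m_0(B_r(y))\ge(r/R)^N\m_0(B_R(y))$ for all $y$ and $r\le R$. As $\m_0\ne0$, it has full support.
\end{proof}

The next statement amplifies a singular pair of any order.

\begin{proposition}\label{prop:power}
Let $(\m_0,\m_1)$ be a singular pair of dimension $N$ and order $\kappa$ on $Y$, let $U$ be as in \eqref{eq:pair}, and let $n\in\mathbb N$. Endow $Z:=Y^n$ with the $\ell^2$-product distance and the measure
\[
\mu:=\m_0^{\otimes n}+\m_1^{\otimes n}.
\]
Then $Z$ is an $\MCP(0,nN)$ space. For every $p\in[1,n\kappa/2)$ it does not support a local $(1,p)$-Poincar\'e inequality. There is also a bounded function with bounded support and with no continuous representative which, for every $p\in(1,n\kappa/2)$, belongs to $W^{1,p}(Z)$ and has minimal $p$-weak upper gradient at most $1$.
\end{proposition}
\begin{proof}
The first claim follows from the two stability properties after \eqref{eq:global}. In the rest of the proof constants may depend on everything except $\rho$.

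For small $\rho$ and $j=0,1$ put
\[
\varphi_j(y):=\int\Big(2-\frac{\sfd(y,y')}\rho\Big)^+\d\m_j(y').
\]
Then $\m_j(B_\rho(y))\le\varphi_j(y)\le2\m_j(B_{2\rho}(y))$ and $\lip{\varphi_j}(y)\le\rho^{-1}\m_j(B_{3\rho}(y))$. By \eqref{eq:bg}, applied to each measure separately, $\log\varphi_j$ is $(3^N/\rho)$-Lipschitz.

Let $\{y_i\}$ be a maximal $\rho$-separated subset of $U$ and $B_i:=B_\rho(y_i)$. These balls cover $U$ with bounded overlap, and $\varphi_j$ is comparable to $\m_j(B_i)$ on $B_i$. Use $ab\le\min\{a,b\}(a+b)$, the Cauchy--Schwarz inequality and \eqref{eq:pair} to get
\begin{equation}\label{eq:hellinger}
\int_U\sqrt{\frac{\varphi_1}{\varphi_0}}\,\d\m_0+\int_U\sqrt{\frac{\varphi_0}{\varphi_1}}\,\d\m_1\le C\sum_i\sqrt{\m_0(B_i)\m_1(B_i)}\le C\rho^{\kappa/2}.
\end{equation}
On $Z$ define
\[
\Phi_j(z):=\prod_{l=1}^n\varphi_j(z_l),\qquad f_\rho:=\frac{\Phi_0}{\Phi_0+\Phi_1}.
\]
We have $1-f_\rho\le\sqrt{\Phi_1/\Phi_0}$ and $f_\rho\le\sqrt{\Phi_0/\Phi_1}$. The right-hand sides are products over the coordinates, so \eqref{eq:hellinger} gives
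\begin{equation}\label{eq:decay}
\int_{U^n}(1-f_\rho)\,\d\m_0^{\otimes n}+\int_{U^n}f_\rho\,\d\m_1^{\otimes n}\le C\rho^{n\kappa/2}.
\end{equation}
Let $\rho\downarrow0$ along the sequence $2^{-k}$. The bounds \eqref{eq:decay} are summable, so on $U^n$ we have $f_\rho\to1$ a.e.\ for $\m_0^{\otimes n}$ and $f_\rho\to0$ a.e.\ for $\m_1^{\otimes n}$. Thus $f_\rho\to\mathbf 1_F$ $\mu$-a.e.\ on $U^n$, where $F:=\{z\in U^n:f_\rho(z)\to1\}$. Both measures have full support, hence
\begin{equation}\label{eq:dense}
\mu(O\cap F)>0\quad\text{and}\quad\mu(O\setminus F)>0\qquad\text{for every nonempty open }O\subset U^n.
\end{equation}

On the other hand $f_\rho=(1+e^{-g})^{-1}$, where $g:=\log\Phi_0-\log\Phi_1$ is $(C/\rho)$-Lipschitz. So $f_\rho$ is Lipschitz and
\begin{equation}\label{eq:slope}
\lip{f_\rho}\le\frac C\rho f_\rho(1-f_\rho).
\end{equation}
For $p\ge1$ this gives $\lip{f_\rho}^p\le C\rho^{-p}\min\{f_\rho,1-f_\rho\}$, and by \eqref{eq:decay}
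\begin{equation}\label{eq:energy}
\int_{U^n}\lip{f_\rho}^p\,\d\mu\le C\rho^{n\kappa/2-p}\to0\qquad\text{if }p<n\kappa/2.
\end{equation}
Suppose a local $(1,p)$-Poincar\'e inequality held. Applying it to $f_\rho$ on a small ball $B$ with $B\cup\lambda B\subset U^n$, we would find that $\mathbf 1_F$ is a.e.\ constant on $B$, against \eqref{eq:dense}.

Finally, let $\chi$ be $1$-Lipschitz, not identically zero, with compact support in $U^n$. Then $\chi f_\rho\to\chi\mathbf 1_F$ in $L^p(Z)$ and $\lip{\chi f_\rho}\le\lip\chi+|\chi|\,\lip{f_\rho}$. By \eqref{eq:energy} and lower semicontinuity, $\chi\mathbf 1_F\in W^{1,p}(Z)$ with $|\D(\chi\mathbf 1_F)|_p\le\lip\chi\le1$. By \eqref{eq:dense} this function has no continuous representative.
\end{proof}

\begin{theorem}[Independence on $p$ and the Poincar\'e exponent]\label{thm:main}
The following statements are equivalent.
\begin{itemize}
\item[(i)] For all $K$ and $N$, every $\MCP(K,N)$ space supports a local $(1,1)$-Poincar\'e inequality, with constants depending only on $K$ and $N$.
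\item[(ii)] For all $K$ and $N$, the situation \eqref{eq:2i} occurs on no $\MCP(K,N)$ space.
\item[(iii)] There is $p\in(1,\infty)$ such that, for all $N$, every $\MCP(0,N)$ space has the $p$-Sobolev-to-Lipschitz property.
\item[(iv)] $\liminf_{N\to\infty}p(N)/N=0$.
\item[(v)] There is no singular pair, of any dimension and any order.
\end{itemize}
If {\rm(i)} fails for some $K$ and $N_0$, then
\begin{equation}\label{eq:linear}
\frac N{4N_0}\le p(N)\le N+1\qquad\forall N\ge N_0,
\end{equation}
and alternative {\rm(B)} of the Introduction holds with $c=1/(4N_0)$.
\end{theorem}
\begin{proof}
(v)$\Rightarrow$(i) is Proposition \ref{prop:limit}, applied to the family of all $\MCP(K,N)$ spaces. (i)$\Rightarrow$(iv) is clear, as $p(N)=1$.

(i)$\Rightarrow$(ii). A ball of bounded radius is covered by a connected family of boundedly many small balls of comparable measure. Chaining therefore extends the Poincar\'e inequality to all radii up to any given $R$, with constants depending on $R$. Strong independence then follows from \cite[Theorem 3.3]{GN}.

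(ii)$\Rightarrow$(iii). Take any $p$, and let $f\in W^{1,p}(X)$ be bounded with $|\D f|_p\le1$. Both $f$ and $|\D f|_p$ are in $L^q(X)$ for every $q>p$. By (ii) and \eqref{eq:morrey} we may assume that $f$ is continuous. Given $x,y\in X$, apply \eqref{eq:wug} to the normalized plan \eqref{eq:mcp} from $x$ to $B_\eps(y)$, restricted to $[\eps,1]$. Letting $\eps\downarrow0$ gives $|f(x)-f(y)|\le\sfd(x,y)$.

(iii)$\Rightarrow$(v). Given a singular pair of order $\kappa$, Proposition \ref{prop:power} with $n>2p/\kappa$ contradicts (iii).

(iv)$\Rightarrow$(v). Suppose there is a singular pair of dimension $N_0$ and order $\kappa$. For $N\ge N_0$ put $n:=\lfloor N/N_0\rfloor\ge N/(2N_0)$. The space $Z$ of Proposition \ref{prop:power} is $\MCP(0,N)$, so
\[
p(N)\ge\frac{n\kappa}2\ge\frac{\kappa N}{4N_0},
\]
and (iv) fails.

If (i) fails for $K$ and $N_0$, Proposition \ref{prop:limit} provides a pair of dimension $N_0$ with $\kappa=1$. The last computation, Proposition \ref{prop:power} and \cite{EB} then give \eqref{eq:linear} and (B).
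\end{proof}

Proposition \ref{prop:limit} can also be applied to a single space whose blow-ups cannot carry a singular pair.

\begin{corollary}\label{cor:dim}
Let $X$ be an $\MCP(K,N)$ space. Assume there are $Q>N-1$ and $c_0>0$ such that, for $0<\rho\le r\le1$, each ball of radius $r$ contains a $\rho$-separated set with at least $c_0(r/\rho)^Q$ points. Then $X$ supports a local $(1,1)$-Poincar\'e inequality. In particular this holds if $\m$ is locally Ahlfors $Q$-regular, uniformly on $X$, with $Q>N-1$.
\end{corollary}
\begin{proof}
Otherwise, take $Y$, $U$, $\m_0$ and $\m_1$ from Proposition \ref{prop:limit}. The packing assumption passes to $Y$ with a smaller constant. By \eqref{eq:bg}, $\m_j(B_\rho(y))\ge c\rho^N$ for $y\in U$ and $j=0,1$. Then \eqref{eq:pair} gives $\rho^{N-Q}\le C\rho$ for all small $\rho$, which is impossible since $N-Q<1$.
\end{proof}

\begin{remark}[The case of a fixed dimension]
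For fixed $N$, the order $1$ in Proposition \ref{prop:limit} is the critical one. Indeed, let $(\m_0,\m_1)$ be a singular pair of order $\kappa$ and take $n=1$ in the proof of Proposition \ref{prop:power}. From
\[
f_\rho(1-f_\rho)\le\frac{\min\{\varphi_0,\varphi_1\}}{\varphi_0+\varphi_1},
\]
\eqref{eq:slope} and \eqref{eq:pair} we get
\[
\int_U\lip{f_\rho}^p\,\d(\m_0+\m_1)\le C\rho^{\kappa-p}.
\]
So the $\MCP(0,N)$ space $(Y,\sfd,\m_0+\m_1)$ supports no local $(1,p)$-Poincar\'e inequality with $1\le p<\kappa$. In summary, in dimension $N$ a failure of the $(1,1)$-Poincar\'e inequality produces a singular pair of order $1$, and a singular pair of any order larger than $1$ produces a failure.
\end{remark}

\end{document}
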